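\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{nolabel}{Theorem \ref{result}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{notation}{Notations}

\def\D{{\bf D}}
\def\Z{\mathbb{Z}}
\def\kb{\bar k}
\def\Gt{\widetilde G}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\title[Brauer classes in semiorthogonal decompositions]{A Jordan--H\"older theorem for Brauer classes in semiorthogonal decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
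We ask whether the central simple algebras in a semiorthogonal decomposition are determined by the category. Noncommutative motives determine them only one prime at a time. We prove that the algebras themselves are determined for every twist, by a torsor under a split connected reductive group, of a variety with a split full exceptional collection, and that they are preserved by two-term tilting. For three-term objects new algebras can appear, and we determine exactly which ones.
\end{abstract}
\maketitle

\section{Introduction}

The derived category of a twisted form often decomposes into derived categories of central simple algebras. The model is the following extension of Orlov's projective bundle formula \cite{orlov}.

\begin{theorem}[Bernardara {\cite[Theorem 5.1]{bernardara}}]\label{bern}
Let $X\to S$ be a Brauer--Severi scheme of relative dimension $r$ and class $\alpha$. The category of perfect complexes on $X$ has a semiorthogonal decomposition whose factors are the twisted categories of $S$ with classes $0,-\alpha,\dots,-r\alpha$.
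\end{theorem}

Similar decompositions are known for del Pezzo surfaces of large degree \cite{ab}, for many arithmetic toric varieties \cite{bdm} and for twisted flag varieties \cite{as}. One wants to use their Brauer classes as invariants of the variety, so one needs to know that these classes do not depend on the decomposition. This is not formal, since semiorthogonal decompositions do not have the Jordan--H\"older property \cite{kuznetsov}.

The general tool available is the noncommutative motive $U(-)$. Tabuada and Van den Bergh \cite{tvdb} show that a sum $\bigoplus U(A_i)$ of motives of central simple algebras remembers exactly the multiset of $\ell$-primary components of the $[A_i]$, for each prime $\ell$. Raedschelders \cite{raed} used noncommutative motives to prove that the factors of a nonsplit Brauer--Severi variety cannot all be split. But the motive forgets how the components at different primes are paired. If $A$ and $B$ have coprime degrees, then
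\begin{equation}\label{motive}
U(A)\oplus U(B)\cong U(k)\oplus U(A\otimes B).
\end{equation}
So motives do not even give the uniqueness of the classes in Theorem \ref{bern} when $\alpha$ has order $6$.

We show that in two general situations the category remembers this pairing. Call an object $E$ \emph{exceptional} if $R\Hom(E,E)$ is a central division algebra in degree $0$, and let $b(E)$ be the Brauer class of this algebra. For any object $T$, let $\Div(T)$ be the multiset of division algebras underlying the simple factors of $\End(T)/\rad$.

\begin{nolabel}
Let $k$ be a field of characteristic zero.
\begin{enumerate}
\item[(i)] Let a split connected reductive group $G$ act on a smooth projective variety $V$. Suppose that $V$ has a full exceptional collection whose classes are all $p$-primary for one prime $p$ (for instance, all zero). Let $X$ be the twist of $V$ by a $G$-torsor. Then $X$ has a full exceptional collection, and the classes of any exceptional collection on $X$ form a submultiset of the classes of any full one.
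\item[(ii)] Let $P$ be an object of a triangulated category with $\Hom(P,P[i])=0$ for $i>0$. Let $T$ be a two-term object with respect to $P$, with $\Hom(T,T[1])=0$. Then $\Div(T)\subset\Div(P)$.
\item[(iii)] Let $\alpha_1,\dots,\alpha_s,\gamma\in\Br(k)$. There is a triangulated category with a full exceptional collection whose classes lie in $\{\alpha_1,\dots,\alpha_s\}$, and with an exceptional object of class $\gamma$, if and only if
$$\gcd\nolimits_i\ \ind(\alpha_i-\gamma)=1.$$
In that case we can arrange that the sum $P$ of the collection has no positive self-extensions and that the object is three-term with respect to $P$.
\end{enumerate}
\end{nolabel}

In (i) the variety $V$ need not be homogeneous or rigid, and the collections are not assumed to be related by mutations. Part (ii) needs no group action and allows noncentral division algebras. For rigid modules over hereditary algebras it follows from Ringel \cite{ringel}, whose theorem we use in rank two. Part (iii) shows that ``two'' cannot be replaced by ``three'' in (ii), and that the conclusion of (i) fails for general categories.

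The theorem falls short of a complete answer. We do not know whether two \emph{full} exceptional collections on an arbitrary variety have the same classes. The objects built in (iii) are not claimed to belong to a full collection.

Several ideas in the proofs come from earlier work. The passage from equivariant objects to Tits classes is due to Panin \cite{panin} in $K$-theory and to Elagin \cite{elagin} for derived categories. Linearizing exceptional objects and then specializing the equivariant Euler form is a method of Polishchuk \cite{polishchuk}. The proof of (ii) is modelled on Drozd's reduction of matrix problems \cite{drozd}. The algebra in (iii) is related to Bondal's quiver \cite{kuznetsov}, and homogenizing a presentation to obtain a directed category is an idea from Efimov's announced work on the Wall finiteness obstruction.

Section \ref{classes} describes $b(E)$ by Galois cocycles. Section \ref{euler} introduces weights and the equivariant Euler form. Section \ref{derivations} contains a lemma on finite-dimensional algebras. We prove the Theorem in Section \ref{main} and end with an example.

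\begin{notation}
The field $k$ has characteristic zero, $\kb$ is an algebraic closure, and $\Gal=\Gal(\kb/k)$. All Galois cochains are continuous, and $\Br(k)$ is written additively. Varieties are smooth, projective and geometrically connected, and $\D(Y)$ is the bounded derived category of coherent sheaves on $Y$.

Triangulated categories are $k$-linear and idempotent complete, and the spaces $\bigoplus_i\Hom(E,F[i])$ are finite-dimensional. We write $\mathrm{add}\,P$ for the summands of finite sums of copies of $P$. An object is \emph{$n$-term} with respect to $P$ if it is an iterated extension of objects of $\mathrm{add}\,P,\ \mathrm{add}\,P[1],\dots,\mathrm{add}\,P[n-1]$, in this order. Thus two-term objects are cones of morphisms in $\mathrm{add}\,P$.
\end{notation}

\section{Brauer classes of exceptional objects}\label{classes}

Let $Y$ be a variety over $k$. An exceptional object $\bar E$ of $\D(Y_{\kb})$ is \emph{invariant} if $\sigma_*\bar E\cong\bar E$ for all $\sigma\in\Gal$.

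If $E\in\D(Y)$ is exceptional and $\End(E)$ has degree $d$, then $E_{\kb}\cong\bar E^{\oplus d}$ with $\bar E$ exceptional. By the Krull--Schmidt theorem, $\bar E$ is invariant. Conversely, let $\bar E$ be invariant. It is defined, together with isomorphisms $\theta_\sigma:\sigma_*\bar E\to\bar E$, over a finite Galois extension $K/k$. Its direct image under $Y_K\to Y$ becomes $\bar E^{\oplus[K:k]}$ over $\kb$. The endomorphism algebra of this direct image is therefore central simple, and its unique indecomposable summand is exceptional.

These two constructions are inverse to each other, and they preserve semiorthogonality. They also preserve fullness. Indeed, an exceptional collection generates an admissible subcategory, and a nonzero object of its orthogonal can be pulled back or pushed forward along a finite extension. So exceptional collections on $Y$ are the same as exceptional collections of invariant objects on $Y_{\kb}$; compare \cite{bdm}.

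Since $\End(\bar E)=\kb$, we have
\begin{equation}\label{cocycle}
\theta_\sigma\circ\sigma_*(\theta_\tau)=a_{\sigma,\tau}\,\theta_{\sigma\tau}
\end{equation}
for a $2$-cocycle $a$ with values in $\kb^*$. The endomorphism algebra of the direct image is the crossed product defined by $a$. With the corresponding choice of sign for the isomorphism $H^2(\Gal,\kb^*)\cong\Br(k)$, we get $b(E)=[a]$. We write $b_Y(\bar E)$ when the $k$-form $Y$ has to be specified.

\begin{lemma}\label{index}
Let $W$ be a finite-dimensional $\kb$-vector space with a continuous family of $\sigma$-semilinear bijections $u_\sigma$ such that $u_\sigma u_\tau=a_{\sigma,\tau}u_{\sigma\tau}$. Then $\ind[a]$ divides $\dim W$.
\end{lemma}

\begin{proof}
We may assume $W\ne0$. Conjugation by the $u_\sigma$ is a semilinear Galois action on $\End(W)$. The invariants form a central simple algebra of degree $\dim W$ and class $\pm[a]$.
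\end{proof}

\section{Weights and the equivariant Euler form}\label{euler}

Let a split connected reductive group $G$ act on a variety $V$. Let $\Gt$ be the product of the connected centre of $G$ and the simply connected cover of its derived group. We have a central extension
$$1\longrightarrow\mu\longrightarrow\Gt\longrightarrow G\longrightarrow1$$
with $\mu$ finite and diagonalizable. Let $\Lambda$ be the character group of $\mu$ modulo the restrictions of characters of $\Gt$.

A \emph{linearization} of $\bar E\in\D(V_{\kb})$ is an algebraic family of isomorphisms $\phi_g:g_*\bar E\to\bar E$, for $g\in\Gt_{\kb}$, with $\phi_g\circ g_*(\phi_h)=\phi_{gh}$. We will not need equivariant derived categories.

\begin{lemma}\label{linearize}
An exceptional object $\bar E\in\D(V_{\kb})$ has a linearization, unique up to a character of $\Gt$. If $\bar E$ is invariant, then
\begin{equation}\label{compatible}
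\theta_\sigma\circ\sigma_*(\phi_g)=\phi_{\sigma(g)}\circ\sigma(g)_*(\theta_\sigma).
\end{equation}
\end{lemma}

\begin{proof}
The complexes $R\Hom(g_*\bar E,\bar E)$ are the derived fibres of a perfect complex $\mathcal L$ on $\Gt_{\kb}$. Its fibre at $1$ is $\kb$. Hence near $1$ it is a line bundle, and, since $V$ is proper, a local generator is an isomorphism for all $g$ near $1$. The subgroup $\{g: g_*\bar E\cong\bar E\}$ thus contains a nonempty open set, so it is the whole connected group. It follows that $\mathcal L$ is a line bundle and that the nonzero elements of its fibres are isomorphisms.

Since $\mathrm{Pic}\,\Gt_{\kb}=0$, there is a nowhere vanishing section $\phi$ with $\phi_1=\mathrm{id}$. By Rosenlicht's lemma, an invertible function on a connected algebraic group which is $1$ at the identity is a character. The ratio of $\phi_g\circ g_*(\phi_h)$ to $\phi_{gh}$ is therefore a character of $\Gt\times\Gt$. It is trivial on both factors, so it equals $1$. The same lemma gives uniqueness up to a character.

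If $\bar E$ is invariant, transport by $\theta_\sigma$ takes $\phi$ to another linearization $\chi_\sigma\phi$. As $\Gt$ is split, $\sigma\mapsto\chi_\sigma$ is a continuous homomorphism from $\Gal$ to a lattice. It is therefore trivial, which is \eqref{compatible}.
\end{proof}

The group $\mu$ acts trivially on $V$. So for $z\in\mu(\kb)$ the map $\phi_z$ is a scalar $c(z)$, and $c$ is a character of $\mu$.

\begin{definition}
The \emph{weight} $w(\bar E)$ is the class of $c$ in $\Lambda$.
\end{definition}

Let $X$ be the twist of $V$ by a cocycle $g_\sigma\in G(\kb)$. Thus $X_{\kb}=V_{\kb}$, with $\sigma$ acting as $g_\sigma\sigma$. Choose lifts $\tilde g_\sigma\in\Gt(\kb)$ and put $z_{\sigma,\tau}=\tilde g_\sigma\,\sigma(\tilde g_\tau)\,\tilde g_{\sigma\tau}^{-1}\in\mu(\kb)$. The map $c\mapsto[c(z_{\sigma,\tau})]$ vanishes on characters of $\Gt$. It induces the Tits homomorphism $t:\Lambda\to\Br(k)$.

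\begin{lemma}\label{twist}
An exceptional object $\bar E$ is invariant for $X$ if and only if it is invariant for $V$. In that case $b_X(\bar E)=b_V(\bar E)+t(w(\bar E))$.
\end{lemma}

\begin{proof}
The first claim holds because $G(\kb)$ fixes $\bar E$ up to isomorphism. For the second, use on $X$ the isomorphisms $\theta'_\sigma=\phi_{\tilde g_\sigma}\circ(g_\sigma)_*\theta_\sigma$. By \eqref{cocycle} and \eqref{compatible}, their cocycle is $c(z_{\sigma,\tau})\,a_{\sigma,\tau}$.
\end{proof}

Let $\mathcal R$ be the representation ring of $\Gt$, viewed as a ring of functions on $\Gt(\kb)$. Fix a linearization of each exceptional object. The spaces $\Ext^i(\bar E,\bar F)$ are then representations of $\Gt$, and we put
$$\chi(\bar E,\bar F)=\sum_i(-1)^i[\Ext^i(\bar E,\bar F)]\in\mathcal R.$$
For sequences $\mathcal E$, $\mathcal F$ of exceptional objects, $\chi(\mathcal E,\mathcal F)$ denotes the matrix of these elements. If $\mathcal E$ is an exceptional collection, then $\chi(\mathcal E,\mathcal E)$ is unitriangular.

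\begin{lemma}\label{gram}
If $\mathcal E=(\bar E_1,\dots,\bar E_n)$ is a full exceptional collection and $\mathcal F$ is any sequence of exceptional objects, then
$$\chi(\mathcal F,\mathcal F)=\chi(\mathcal F,\mathcal E)\,\chi(\mathcal E,\mathcal E)^{-1}\,\chi(\mathcal E,\mathcal F).$$
\end{lemma}

\begin{proof}
We check the identity at each $g\in\Gt(\kb)$. A member $\bar F$ of $\mathcal F$ has a functorial filtration with factors $W_i\otimes\bar E_i$, where the $W_i$ are graded vector spaces. Since $g_*$ preserves each subcategory $\langle\bar E_i\rangle$, the isomorphism $\phi_g$ of $\bar F$ extends to the filtration. On the $i$-th factor it is the tensor product of the isomorphism $\phi_g$ of $\bar E_i$ with an automorphism of $W_i$. Let $u_i$ be the supertrace of this automorphism. Traces are additive in long exact sequences, so
$$\chi(\bar F',\bar F)(g)=\sum_i\chi(\bar F',\bar E_i)(g)\,u_i$$
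for every exceptional $\bar F'$. Letting $\bar F'$ run through $\mathcal E$ gives $u=\bigl(\chi(\mathcal E,\mathcal E)^{-1}\chi(\mathcal E,\bar F)\bigr)(g)$. Letting it run through $\mathcal F$ gives the claim.
\end{proof}

The ring $\mathcal R$ is the polynomial ring in the fundamental characters of the simply connected factor, over the group ring of the characters of the torus factor. Let
$$\varepsilon:\mathcal R\longrightarrow\Z$$
be the ring homomorphism sending the fundamental characters to $0$ and the characters of the torus to $1$. For a prime $\ell$, let $\varepsilon_\ell$ be its reduction modulo $\ell$. Define the \emph{$\ell$-label} of an invariant exceptional object $\bar E$ to be the pair formed by $w(\bar E)$ and the $\ell$-primary component of $b_V(\bar E)$.

\begin{lemma}\label{block}
If $\bar E$ and $\bar F$ have different $\ell$-labels, then $\varepsilon_\ell(\chi(\bar E,\bar F))=0$.
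\end{lemma}

\begin{proof}
The action of $\mu$ grades $\mathcal R$ by $\Lambda$, and $\chi(\bar E,\bar F)$ is homogeneous of degree $w(\bar F)-w(\bar E)$. The monomials in the generators form a homogeneous basis. A monomial of nonzero degree involves a fundamental character, so $\varepsilon$ kills it. This settles the case of different weights.

Otherwise $\ell$ divides the index of $\delta=b_V(\bar F)-b_V(\bar E)$. Every irreducible representation $\rho$ of $\Gt_{\kb}$ is defined over $k$. By \eqref{compatible}, the maps $\theta_\sigma$ of $\bar E$ and $\bar F$ induce semilinear operators on $\Hom_{\Gt}(\rho,\Ext^i(\bar E,\bar F))$, with a cocycle of class $\delta$. By Lemma \ref{index}, all these multiplicity spaces have dimension divisible by $\ell$. Hence $\chi(\bar E,\bar F)\in\ell\mathcal R$.
\end{proof}

\section{Kernels of surjective derivations}\label{derivations}

For a finite-dimensional $k$-algebra $R$ with $R/\rad R\cong\prod M_{m_i}(D_i)$, let $\Div(R)$ be the multiset of the isomorphism classes of the division algebras $D_i$. We use the following known result.

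\begin{theorem}[Ringel]\label{hereditary}
Let $N$ be a finite-dimensional module over a finite-dimensional hereditary algebra, with $\Ext^1(N,N)=0$. Then $\Div(\End N)$ is contained in the multiset of endomorphism algebras of the simple modules.
\end{theorem}

\begin{proof}
The indecomposable summands of $N$ can be ordered into an exceptional sequence \cite[Section 4]{hr}. By \cite{ringel}, this sequence extends to a complete one, and the endomorphism algebras in a complete exceptional sequence are, up to order, those of the simple modules.
\end{proof}

\begin{lemma}\label{kernel}
Let $R$ be a finite-dimensional $k$-algebra, $W$ an $R$-bimodule, and $\delta:R\to W$ a surjective $k$-linear derivation. Then the subalgebra $K=\ker\delta$ satisfies $\Div(K)\subset\Div(R)$.
\end{lemma}

\begin{proof}
Let $W'\subset W$ be a subbimodule. Then $K'=\delta^{-1}(W')$ is the kernel of the surjective derivation $R\to W/W'$, and $K$ is the kernel of the surjective derivation $K'\to W'$. By induction on $\dim W$, we may assume that $W$ is simple. Then $J=\rad R$ kills $W$ on both sides, so $\delta|_J$ is a bimodule map.

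If $\delta(J)\ne0$, then $\delta(J)=W$. Hence $K\to R/J$ is surjective with nilpotent kernel, and $\Div(K)=\Div(R)$.

If $\delta(J)=0$, then $J$ is a nilpotent ideal of $K$, and we may replace $R$ by $R/J$. Write $R=\prod R_i$ with $R_i=\End_{D_i}(N_i)$ for right $D_i$-modules $N_i$. This algebra is separable, so $\delta(r)=rw-wr$ for some $w\in W$. The simple bimodule $W$ is an $(R_i,R_j)$-bimodule for one pair $(i,j)$. By Morita theory,
$$W=\Hom_{D_j}(N_j,N_i\otimes_{D_i}W_0)$$
for a nonzero $(D_i,D_j)$-bimodule $W_0$.

Suppose $i=j$. Then $\dim W\ge\dim R_i$, while $\delta$ factors through $R_i/k$. This contradicts surjectivity. So $i\ne j$, and $N=(N_i,N_j,w)$ is a representation of the species with two vertices $D_i$, $D_j$ and bimodule $W_0$. Such representations are the modules over a hereditary algebra whose two simple modules have endomorphism algebras $D_i$ and $D_j$. The kernel and cokernel of $\delta:R_i\times R_j\to W$ are $\End(N)$ and $\Ext^1(N,N)$. Hence $\Ext^1(N,N)=0$ and $K=\End(N)\times\prod_{h\ne i,j}R_h$. We conclude by Theorem \ref{hereditary}.
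\end{proof}

\section{The main Theorem}\label{main}

\begin{theorem}\label{result}
Let $k$ be a field of characteristic zero.
\begin{enumerate}
\item[(i)] Let a split connected reductive group $G$ act on a smooth projective variety $V$. Suppose that $V$ has a full exceptional collection whose classes are all $p$-primary for one prime $p$. Let $X$ be the twist of $V$ by a $G$-torsor. Then $X$ has a full exceptional collection, and the classes of any exceptional collection on $X$ form a submultiset of the classes of any full one.
\item[(ii)] Let $P$ be an object of a triangulated category with $\Hom(P,P[i])=0$ for $i>0$. Let $T$ be a two-term object with respect to $P$, with $\Hom(T,T[1])=0$. Then $\Div(T)\subset\Div(P)$.
\item[(iii)] Let $\alpha_1,\dots,\alpha_s,\gamma\in\Br(k)$. There is a triangulated category with a full exceptional collection whose classes lie in $\{\alpha_1,\dots,\alpha_s\}$, and with an exceptional object of class $\gamma$, if and only if $\gcd_i\ind(\alpha_i-\gamma)=1$. In that case we can arrange that the sum $P$ of the collection has no positive self-extensions and that the object is three-term with respect to $P$.
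\end{enumerate}
\end{theorem}

We prove the three parts in order.

\subsection{Twisted forms}
Let $\mathcal E$ be the collection of invariant objects on $V_{\kb}$ that comes from the given full collection on $V$. By Lemma \ref{twist}, its members are also invariant for $X$, so it defines a full exceptional collection on $X$. Let $\mathcal F$ be the collection on $X_{\kb}=V_{\kb}$ that comes from an arbitrary exceptional collection on $X$. By the same lemma, its members are invariant for $V$.

\begin{lemma}\label{labels}
For every prime $\ell$, the $\ell$-labels of $\mathcal F$ form a submultiset of the $\ell$-labels of $\mathcal E$.
\end{lemma}

\begin{proof}
Apply $\varepsilon_\ell$ to the identity of Lemma \ref{gram}, and group rows and columns by their $\ell$-labels. By Lemma \ref{block}, all the resulting matrices over $\mathbb F_\ell$ are block diagonal. Consider a label occurring $m$ times in $\mathcal F$ and $n$ times in $\mathcal E$. The corresponding block on the left is a unitriangular $m\times m$ matrix. The block on the right has rank at most $n$. Hence $m\le n$.
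\end{proof}

For $\ell\ne p$, Lemma \ref{labels} shows that $b_V(\bar F)$ has zero $\ell$-primary component for every $\bar F$ in $\mathcal F$. So the $p$-label of every member of $\mathcal E$ or $\mathcal F$ is the whole pair $(w,b_V)$. Now take $\ell=p$ and apply the map $(w,b)\mapsto b+t(w)$. By Lemma \ref{twist}, we obtain $b_X(\mathcal F)\subset b_X(\mathcal E)$ as multisets.

If $\mathcal F$ is full, both collections have length equal to the rank of $K_0(X_{\kb})$, so the inclusion is an equality. Thus every full collection has classes $b_X(\mathcal E)$. This proves (i).

\subsection{Two-term objects}
Choose a triangle
$$P^1\xrightarrow{\ f\ }P^0\xrightarrow{\ \pi\ }T\longrightarrow P^1[1],\qquad P^0,P^1\in\mathrm{add}\,P.$$
After splitting off isomorphisms, we may assume that $f$ lies in the radical of the category. Put $R=\End(P^1)\times\End(P^0)$ and $W=\Hom(P^1,P^0)$. The map $\delta(a,b)=bf-fa$ is a derivation $R\to W$.

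We claim that $\delta$ is surjective. Let $h\in W$. The composite $T[-1]\to P^1\xrightarrow{\pi h}T$ vanishes by hypothesis, so $\pi h=gf$ for some $g:P^0\to T$. Since $\Hom(P^0,P^1[1])=0$, we have $g=\pi b$ for some $b$. Then $\pi(bf-h)=0$, so $bf-h=fa$ for some $a$. This proves the claim.

In particular every morphism $P^1\to P^0$ is radical. So $P^1$ and $P^0$ have no common summand, and $\Div(R)\subset\Div(P)$. By Lemma \ref{kernel}, the algebra $K=\ker\delta$ satisfies $\Div(K)\subset\Div(P)$.

Let $\widetilde K$ be the algebra of endomorphisms $(a,b,c)$ of the triangle. It surjects onto $K$. If $(0,0,c)\in\widetilde K$, then $c\pi=0$ and $c$ factors through $\pi$. So the kernel of $\widetilde K\to K$ has square zero, and $\Div(\widetilde K)=\Div(K)$. The algebra $\widetilde K$ also surjects onto $\End(T)$, because $\Hom(P^0,P^1[1])=0$. Hence $\Div(T)\subset\Div(\widetilde K)\subset\Div(P)$, which is (ii).

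\subsection{Three-term objects}
Put $n_i=\ind(\alpha_i-\gamma)$. We first show that the condition in (iii) is necessary. Let $F$ be exceptional of class $\gamma$, with $\End(F)$ of degree $d$. Let $E$ be a member of the full collection, of class $\alpha_i$, with $\End(E)$ of degree $e$. Let $F_E\in\langle E\rangle$ be the corresponding component of $F$. Then
$$\Hom^*(F,F_E)=\Hom^*(E,F_E)\otimes_{\End(E)}\Hom^*(F,E).$$
Since $F_E$ is functorial in $F$, both factors are bimodules over the two division algebras. Their graded pieces therefore have dimension divisible by $den_i$, and those of the tensor product have dimension divisible by $d^2n_i^2$. Summing Euler characteristics over all $E$, we find that $d^2=\dim\End(F)$ is an integral combination of the $d^2n_i^2$. Thus $\gcd(n_i)=1$.

Assume now that $\gcd(n_i)=1$. We will construct a directed dg algebra. Tensoring it with a central division algebra shifts all the classes by the same element, so we may assume $\gamma=0$.

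Let $D_i$ be the division algebra such that $D_i^{\mathrm{op}}$ has class $\alpha_i$. Put $S=\prod D_i$, with central idempotents $e_i$, and let $N=\dim_kS$. Let $L$ be $S$ viewed as a left module, and put $M=\End_k(L)$. Then $\End_S(L)=\prod D_i^{\mathrm{op}}$.

Let $H$ be the $k$-algebra obtained from $S$ by freely adjoining $x_1,\dots,x_m$. Choose a linear form $\lambda$ on $S$ which is nonzero on each $D_i$. Let $x_1$ act on $L$ by $v\mapsto\lambda(v)\cdot1$, and let the other $x_a$ act by zero. The operators $sx_1s'$ span $M$, so $H\to M$ is surjective. Let $I$ be its kernel.

For $\xi\in M^m$, let $\partial_\xi:H\to M$ be the derivation which kills $S$ and sends $x_a$ to $\xi_a$. Put
$$Q=M^m\big/\{([u,x_a])_a: u\in\End_S(L)\}.$$
The commutant of $H$ in $M$ is $k$, so $\dim Q=mN^2-N+1$.

\begin{lemma}\label{jets}
Every linear map $Q\to D_i^{\mathrm{op}}\subset M$ has the form $\xi\mapsto\partial_\xi(r)$ for some $r\in e_iI$ commuting with $S$.
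\end{lemma}

\begin{proof}
All derivations of the matrix algebra $M$ are inner. So $\partial_\xi$ vanishes on $I$ exactly when $\xi$ is zero in $Q$. We get a map
$$\Phi:I\to\Hom_k(Q,M)=M\otimes Q^*,\qquad\Phi(r)(\xi)=\partial_\xi(r).$$
It is a map of $H$-bimodules, because $I$ acts by zero on $L$. Its image is therefore $M\otimes Q'$ for a subspace $Q'\subset Q^*$. No nonzero element of $Q$ is killed by $Q'$, so $\Phi$ is surjective. As $S\otimes S^{\mathrm{op}}$ is semisimple, $\Phi$ remains surjective on the elements commuting with $S$. Multiplying by $e_i$ gives the claim.
\end{proof}

The numbers $\dim D_i=n_i^2$ have greatest common divisor $1$. So for large $m$ there is a linear isomorphism $Q\cong\bigoplus_{j=1}^qD_{i(j)}^{\mathrm{op}}$ for suitable indices $i(j)$. By Lemma \ref{jets}, it can be written as
\begin{equation}\label{jacobian}
\xi\longmapsto(\partial_\xi r_1,\dots,\partial_\xi r_q)
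\end{equation}
with $r_j\in e_{i(j)}I$ commuting with $S$.

We now make this presentation directed. Choose $h\ge2$ at least as large as the degrees of the $r_j$. Let $\mathbf S=S_0\times\dots\times S_h$ be a product of copies of $S$, which we call levels. Let $\mathcal A$ be the tensor algebra over $\mathbf S$ on the following generators.
\begin{itemize}
\item In degree $0$, from level $n-1$ to level $n$, for $1\le n\le h$: an element $t_n$ generating the diagonal bimodule $S$, and elements $x_{a,n}$, each generating a free bimodule $S\otimes_kS$.
\item In degree $-1$, from level $n-2$ to level $n$, for $2\le n\le h$: free generators $c_{a,n}$.
\item In degree $-1$, from level $0$ to level $h$: elements $\rho_j$ generating the diagonal bimodules $D_{i(j)}$.
\end{itemize}
To a word of degree $u\le h$ in $H$, associate the same word running from level $0$ to level $u$, followed by $t_{u+1},\dots,t_h$. This is an $S$-bimodule map, which we write $r\mapsto\tilde r$. Define a differential on $\mathcal A$ by
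$$dc_{a,n}=t_nx_{a,n-1}-x_{a,n}t_{n-1},\qquad d\rho_j=\tilde r_j.$$

The dg algebra $\mathcal A$ is finite-dimensional, directed and concentrated in degrees $\le0$. The summands of $P=\mathcal A$ cut out by the simple factors of $\mathbf S$ form a full exceptional collection of perfect left modules. Their classes are the $\alpha_i$, and $P$ has no positive self-extensions.

Let $F$ be the module with a copy of $L$ at each level, in degree $0$. Let $t_n$ act as the identity, $x_{a,n}$ as $x_a$, and the remaining generators as zero. This is a dg module, since $dc_{a,n}$ and $d\rho_j$ act by zero.

\begin{lemma}
The module $F$ is three-term with respect to $P$, and $R\Hom(F,F)=k$.
\end{lemma}

\begin{proof}
Let $B=B^0\oplus B^{-1}$ be the bimodule of generators. The standard bimodule resolution of the semifree algebra $\mathcal A$ is the cone of
$$\mathcal A\otimes_{\mathbf S}B\otimes_{\mathbf S}\mathcal A\longrightarrow\mathcal A\otimes_{\mathbf S}\mathcal A.$$
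Tensoring it with $F$ exhibits $F$ as an iterated extension of objects of $\mathrm{add}\,P$, $\mathrm{add}\,P[1]$ and $\mathrm{add}\,P[2]$, coming from $\mathbf S$, $B^0$ and $B^{-1}$. It also identifies $R\Hom(F,F)$ with the complex
$$\End_S(L)^{h+1}\longrightarrow\End_S(L)^h\oplus M^{mh}\longrightarrow M^{m(h-1)}\oplus\bigoplus_jD_{i(j)}^{\mathrm{op}}$$
in degrees $0,1,2$. The first map sends $(u_n)$ to $(u_n-u_{n-1},\ u_nx_a-x_au_{n-1})$. The second sends a variation $(\eta_n,\xi_{a,n})$ of the operators $(t_n,x_{a,n})$ to the induced variation of the relations $dc_{a,n}$ and $d\rho_j$.

A $0$-cocycle is a constant sequence commuting with $H$, so $H^0=k$. Take a $1$-cocycle. After subtracting a coboundary, we may assume that all $\eta_n$ vanish. The relations $dc_{a,n}$ then say that $\xi_{a,n}=\xi_a$ does not depend on $n$. The relations $d\rho_j$ say that $\partial_\xi r_j=0$ for all $j$. Since \eqref{jacobian} is an isomorphism, $\xi_a=[u,x_a]$ for some $u\in\End_S(L)$. This is the coboundary of the constant sequence $u$, so $H^1=0$.

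Finally, the Euler characteristic of the complex is
$$(h+1)N-hN-mhN^2+m(h-1)N^2+\dim Q=1.$$
Hence $H^2=0$.
\end{proof}

So $F$ is a three-term exceptional object of class $0$. This proves (iii) and completes the proof of Theorem \ref{result}.

\subsection{An example}
Let $A$ and $B$ be central division algebras of degrees $2$ and $3$, with classes $\alpha$ and $\beta$. Embed their Brauer--Severi varieties anticanonically in disjoint linear subspaces $\mathbb P^2$ and $\mathbb P^9$ of $\mathbb P^{12}$, and let $X$ be the blow-up of their union. By Orlov's blow-up formula \cite{orlov} and Theorem \ref{bern}, $X$ has a full exceptional collection with classes $0$, $\alpha$, $\beta$, $2\beta$, occurring $32$, $10$, $9$ and $9$ times.

By \eqref{motive}, $U(A\otimes B)$ is a direct summand of the motive of $X$. By Theorem \ref{result}(iii), some category built from $A$ and $B$ alone does contain an exceptional object with endomorphism algebra $A\otimes B$. But $X$ is the twist of the split blow-up by a torsor under $\mathrm{PGL}_2\times\mathrm{PGL}_3$. So by Theorem \ref{result}(i), $\D(X)$ contains no such object.

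We end by returning to Brauer--Severi schemes.

\begin{cor}
Let $S$ be a regular integral noetherian scheme whose function field has characteristic zero. Let $X\to S$ be a Brauer--Severi scheme of relative dimension $r$ and class $\alpha$. In every $S$-linear semiorthogonal decomposition of the perfect complexes on $X$ into twisted categories of $S$, the twisting classes are $0,-\alpha,\dots,-r\alpha$, up to order.
\end{cor}

\begin{proof}
The generic fibre is the twist of $\mathbb P^r$ by a $\mathrm{PGL}_{r+1}$-torsor. The given decomposition and that of Theorem \ref{bern} both restrict to full exceptional collections on it. By Theorem \ref{result}(i), they have the same classes in the Brauer group of the function field. As $S$ is regular, $H^2(S,\mathbb G_m)$ injects into this group.
\end{proof}

\end{document}
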